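\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}
\newtheorem{Rmk}[Prop]{Remark}
\newtheorem{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\HMto}{\check{\mathit{HM}}}
\newcommand{\HMfrom}{\widehat{\mathit{HM}}}
\newcommand{\HMbar}{\overline{\mathit{HM}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
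\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Non-Separating Contact Hypersurfaces and the $U$--Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a contact $3$--manifold is a non-separating contact type
hypersurface in a closed symplectic $4$--manifold, then its contact invariant
in monopole Floer homology is not in the image of the $U$--map. In particular
the invariant is nonzero. This contains the obstructions of
Albers--Bramham--Wendl and of Wendl, and it applies to infinitely many Stein
fillable manifolds that those do not reach. We also show that the ambient
manifold must have positive Kodaira dimension. Of the two questions posed by
Albers, Bramham and Wendl, we answer one, and we answer the other for fillable
manifolds with Calabi--Yau caps.
\end{abstract}
\maketitle

\section{Introduction}

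\subsection{Main results}

Throughout, $(M,\xi)$ is a closed connected $3$--manifold with a positive
cooriented contact structure. An embedding of $M$ into a closed connected
symplectic $4$--manifold $(W,\omega)$ has \emph{contact type} if $\omega$ has
a primitive near $M$ that restricts to a contact form for~$\xi$. If $M$
separates $W$, one side is a strong filling and the other is a cap.
Non-separating embeddings also exist. Call $(M,\xi)$ \emph{co-fillable} if it
is one of several boundary components of a compact connected symplectic
manifold with convex boundary. Etnyre observed that every co-fillable manifold
has a non-separating contact type embedding \cite[Example~1.3]{ABW}.

Albers, Bramham and Wendl \cite[Theorem~1]{ABW} ruled out non-separating
embeddings in three cases: Giroux torsion, partial planarity, and the
existence of a cap containing a symplectic sphere of nonnegative square.
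Wendl \cite{We13} extended the first two to all manifolds containing a
partially planar domain. These proofs start from an explicit family of genus
zero holomorphic curves. In another direction, Mukherjee \cite{Mu} showed that
an $L$--space in a closed symplectic $4$--manifold separates, even if it is
only smoothly embedded.

Our main result needs no geometric hypothesis on $(M,\xi)$. Let $\F=\Z/2$,
and let $c(\xi)\in\HMto(-M)$ be the contact invariant \cite{KM97,KMOS} in
monopole Floer homology with coefficients in~$\F$. This group is a module over
$\F[U]$. By \cite{Ta10,CGH}, one may equally read $c(\xi)$ as the class of the
empty set in embedded contact homology, or as the Ozsv\'ath--Szab\'o class in
$\mathit{HF}^+(-M)$.

\begin{Thm}\label{thm:main}
If $c(\xi)\in\im U$, then $(M,\xi)$ has no non-separating contact type
embedding into a closed symplectic $4$--manifold.
\end{Thm}

Strongly fillable manifolds have $c(\xi)\neq0$ (see \cite{Ec}), so we obtain:

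\begin{Cor}\label{cor:zero}
If $c(\xi)=0$, then $(M,\xi)$ is not a contact type hypersurface in any closed
symplectic $4$--manifold.
\end{Cor}

Each of the earlier hypotheses implies much more than
Theorem~\ref{thm:main} requires.

\begin{Prop}\label{prop:old}
We have $c(\xi)\in\im U^k$ for every $k$ in each of the following cases:
\begin{enumerate}
\item $(M,\xi)$ contains a partially planar domain, for instance because it
has Giroux torsion or is partially planar;
\item $M$ is an $L$--space;
\item $(M,\xi)$ has a cap $P$ containing a smoothly embedded closed connected
oriented surface $S$ of genus $g$ with $S\cdot S\ge0$ and
$|\langle c_1(P),S\rangle|+S\cdot S>\max\{2g-2,0\}$, for instance a symplectic
sphere of nonnegative square.
\end{enumerate}
\end{Prop}

Case (1) is proved in \cite{We13}, and in case (2) the map $U$ is surjective.
We prove case (3) in \S\ref{sec:caps}. A connected strong cobordism from
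$(M,\xi)$ to $(M',\xi')$ induces a module map sending $c(\xi')$ to $c(\xi)$
\cite{Ec}. Hence the proposition also holds when its hypotheses are satisfied
only after Legendrian surgeries and connected sums.

\begin{Ex}
For every $k\ge1$, Karakurt \cite{Ka} found a Stein fillable contact manifold
with $c(\xi)\in\im U^k\setminus\im U^{k+1}$. These are Legendrian surgeries on
stabilized torus knots. They satisfy none of the conditions in
Proposition~\ref{prop:old}, even after surgery, but Theorem~\ref{thm:main}
applies to all of them.
\end{Ex}

The proof shows that, for a non-separating hypersurface, $c(\xi)$ spans a
direct summand $\F[U]/U$ of $\HMto(-M)$. The closest earlier statement of this
kind that we know is due to Lin \cite{Lin}, who found such a summand for
rational homology spheres with taut foliations. There one has a compact
symplectic manifold with two weakly convex boundary components. Here we have
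no compact filling at all, and even the non-vanishing of $c(\xi)$ has to be
proved.

The idea is as follows. As in \cite{ABW}, we cut $W$ along $M$ and stack
copies of the resulting cobordism. Before stacking, however, we discard a
collar of $M$, so that the concave boundary is larger than the convex one by a
factor $\rho>1$. After rescaling, a chain of $n$ copies has ratio $\rho^n$.
All a priori estimates for the Seiberg--Witten equations on the chain are
polynomial in~$n$. A weighted form of Taubes's uniqueness argument \cite{Ta94}
therefore forces every solution to be close to the canonical one at the
concave end. It follows that the map induced by the chain is a projection
onto $\F\,c(\xi)$. Taubes's argument was adapted to conical ends in
\cite{KM97}, and dilated cones are used in \cite{MR,Ec}. Our rescaling amounts
to deforming $\omega$ to a conformally symplectic structure; compare
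\cite{EM}.

The remaining results have short proofs. Contact type hypersurfaces in rational
and ruled surfaces separate by \cite{ABW}; see \cite{We14} for uniruled
manifolds of any dimension. In dimension four the optimal statement in terms
of Kodaira dimension is the following.

\begin{Thm}\label{thm:kodaira}
A closed symplectic $4$--manifold containing a non-separating contact type
hypersurface has Kodaira dimension at least~$1$. The value $1$ occurs.
\end{Thm}

Question~2 of \cite{ABW} asks whether a contact manifold can embed in a
rational or ruled surface and also have a non-separating embedding elsewhere.
It can. For $k\ge1$, let $M_{g,k}$ be the prequantization circle bundle of
Euler number $-k$ over a surface of genus~$g$.

\begin{Thm}\label{thm:bundles}
Every $M_{g,k}$ has a contact type embedding into a rational surface. It has a
non-separating contact type embedding into some closed symplectic
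$4$--manifold if and only if $k\le 2g-2$, and it is then co-fillable.
\end{Thm}

For $k=2g-2$, co-fillability goes back to McDuff \cite{Mc}. Question~1 of
\cite{ABW} asks whether some manifold with a non-separating embedding fails to
be co-fillable. We exclude this for fillable manifolds that have a Calabi--Yau
cap in the sense of Li, Mak and Yasui \cite{LMY}, whose methods we borrow.

\begin{Thm}\label{thm:CY}
Suppose $(M,\xi)$ is strongly fillable and has a cap with torsion first Chern
class. The following are equivalent:
\begin{enumerate}
\item $(M,\xi)$ has a non-separating contact type embedding;
\item $(M,\xi)$ has a connected strong filling with $b_2^+\ge4$;
\item $(M,\xi)$ is co-fillable.
\end{enumerate}
\end{Thm}

\subsection{Open questions}

Conjecture~1 of \cite{ABW} predicts that every contact type hypersurface in a
closed symplectic $4$--manifold is strongly fillable. We do not prove this.
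Theorem~\ref{thm:main} establishes it for manifolds with $c(\xi)\in\im U$, and
shows that no counterexample can be detected by the vanishing of $c(\xi)$. The
best possible statement would be that a non-separating embedding exists
exactly when $(M,\xi)$ is co-fillable. For fillable manifolds this would
follow, by Lemma~\ref{lem:cofill}, from a positive answer to the next question.

\begin{Question}
Let $M\subset W$ be a non-separating contact type hypersurface. Must the
infinite cyclic cover of $W$ dual to $M$ contain a closed symplectic surface
of positive genus and nonnegative square?
\end{Question}

\section{Monopoles on symplectic cobordisms}

\subsection{Technical background}\label{sec:background}

We use the conventions of \cite{KM07}. The equations on a $3$--manifold are
perturbed by an exact $2$--form. On a $4$--manifold with cylindrical ends they
are perturbed by a self-dual form, which on each end is induced by that exact
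form. Transversality is achieved by further \emph{abstract perturbations},
which can be taken arbitrarily small. We need the following facts from
\cite[\S\S22--26]{KM07}; see also \cite{HT} for this class of perturbations.

\begin{enumerate}
\item[(F1)] There is an exact sequence of $\F[U]$--modules
$\HMbar\xrightarrow{i_*}\HMto\xrightarrow{j_*}\HMfrom$. The map $U$ is
invertible on $\HMbar$ and locally nilpotent on $\HMto$. Each irreducible
solution on the $3$--manifold is a generator of both complexes $\check C$ and
$\hat C$, and $j$ sends it to itself. Its differential counts the index~$1$
trajectories leaving it.
\item[(F2)] A connected spin$^c$ cobordism induces a chain map $\check m$,
which commutes with $U$ on homology. Suppose no solution on the cobordism with
$|\ind|\le1$ is reducible. Then $\check m$ sends an irreducible generator to
the sum of the outgoing limits of the index~$0$ solutions starting there. It
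sends any other generator to a sum of outgoing limits of index~$0$ solutions.
\item[(F3)] If there is no incoming end, counting index~$0$ solutions gives a
relative invariant in $\HMfrom$, independent of the metric and perturbation in
the interior. It vanishes if the manifold contains a surface $S$ of genus
$g\ge1$ with $S\cdot S=0$ and $|\langle c_1,S\rangle|>2g-2$. This is the
adjunction inequality, obtained by stretching along $S^1\times S$
\cite[\S40]{KM07}.
\end{enumerate}

Fix a contact form $\lambda$ and a compatible complex structure $J$ on $\xi$.
Give $M$ the metric $g_M=\lambda^2+\frac12d\lambda(\cdot,J\cdot)$. The
canonical spin$^c$ structure has spinor bundle $\underline\C\oplus\xi$; put
$\psi_0=(1,0)$. For a spinor $\psi$, let $\Omega_\psi$ be the real $2$--form
corresponding to $(\psi\psi^*)_0$ under Clifford multiplication, normalized so
that $\Omega_{\psi_0}=\frac12d\lambda$.

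If $\psi$ is nowhere zero and $\Omega_\psi$ is closed, there is a unique
spin$^c$ connection $B$ with $D_B\psi=0$. Indeed, changing $B$ adds to
$D_B\psi$ an arbitrary section real-orthogonal to $i\psi$, while
$\Re\langle D_B\psi,i\psi\rangle$ is a constant multiple of $*d\Omega_\psi$.
Let $B_0$ be the connection associated to $\psi_0$. For large $r>0$, choose
$\psi_1=\psi_0+O(r^{-1})$ with
\begin{equation}\label{eq:psi1}
2ir\,\Omega_{\psi_1}=ir\,d\lambda+F_{B_0^t},
\end{equation}
and let $B_1=B_0+\mu$ be its associated connection. Then $\mu=O(r^{-1})$, and
both estimates hold in every $C^k$. The pair $\fc=(B_1,\psi_1)$ solves
\begin{equation}\label{eq:three}
D_B\psi=0,\qquad
\tfrac12F_{B^t}=ir\big(\Omega_\psi-\tfrac12d\lambda\big)+d\mu .
\end{equation}
These are Taubes's equations, and the perturbation is exact. With $B=B_1+b$
and $\Psi=\sqrt{2r}\,\psi$, their solutions are the critical points of the
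Chern--Simons--Dirac functional of $-M$,
\[
\LL=-\frac12\int_{-M}b\wedge(db+2ir\,\Omega_{\psi_1})
+\frac12\int\langle D_B\Psi,\Psi\rangle .
\]
The last fact we quote is due to Taubes \cite{Ta10}, who states it for the
cohomology group $\HMfrom{}^*(M)\cong\HMto_*(-M)$.

\begin{enumerate}
\item[(F4)] For large $r$, the equations \eqref{eq:three} have a unique gauge
class of solutions with $|\psi|$ everywhere close to~$1$. After a small
abstract perturbation, this solution represents $c(\xi)$.
\end{enumerate}
Thus $[\fc]=c(\xi)$.

\begin{Def}\label{def:cob}
A \emph{weighted cobordism} is a compact connected almost Hermitian
$4$--manifold $Z$, with fundamental form $\sigma$, together with a function
$w>0$ such that $\omega=w\sigma$ is closed. We require
$\p Z=M_+\sqcup(-M_-)$, where $M_-=M$ and $M_+$ is either $M$ or empty. Each
boundary component must have a collar, with coordinate $s\le0$ at $M_+$ and
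$s\ge0$ at $M_-$, on which the metric is $ds^2+g_M$ and
\[
\sigma=ds\wedge\lambda+\tfrac12d\lambda,\qquad w=\mathrm{const}\cdot e^{2s}.
\]
We write $Z^*$ for $Z$ with the positive end $[0,\infty)\times M_+$ and the
negative end $(-\infty,0]\times M_-$ attached, and extend the data by the same
formulas. A \emph{slice} is a hypersurface $\{s\}\times M$ in an end.
\end{Def}

On the ends, $\omega=\frac12d(w\lambda)$. The cylinder $\R\times M$ is an
example of $Z^*$. Any cap becomes a weighted cobordism, for a suitable
$\lambda$, after a conformal change of a compatible metric. In Floer theory
$Z$ is a cobordism from $-M_+$ to $-M_-$. So the positive end is incoming, and
along a solution $\LL$ decreases as $s$ decreases.

We use only the canonical spin$^c$ structure on $Z^*$. It has a unit spinor
$\psi_0$ extending the one above. Cutting off $\psi_1-\psi_0$ in the collars,
we extend $\psi_1$ from the ends to a spinor $\psi_0+O(r^{-1})$ on $Z^*$. In
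dimension four every nowhere zero spinor is harmonic for a unique spin$^c$
connection. Let $A_0$ and $A_1$ be these connections for $\psi_0$ and
$\psi_1$; on the ends they are the pullbacks of $B_0$ and $B_1$. We perturb
the Seiberg--Witten equations by the self-dual form for which
\[
\gamma_1=(A_1,\sqrt{2r}\,\psi_1)
\]
is a solution. On the ends this is the perturbation in \eqref{eq:three}.

The spinor $\psi_1$ defines an orthogonal almost complex structure, with
fundamental form $\sigma_1=\sigma+O(r^{-1})$. From now on, types of forms and
the contraction $\Lambda$ refer to this structure. Write a configuration as
$A=A_1+a$ and $\Phi=\sqrt{2r}\,|\psi_1|\,(\alpha,\beta)$, where $a$ is an
imaginary $1$--form, $\alpha$ a complex function and $\beta$ a $(0,2)$--form.
With $R=r|\psi_1|^2=r+O(1)$, the equations read
\begin{equation}\label{eq:SW}
\db_a\alpha+\db_a^*\beta+T\beta=0,\qquad
i\Lambda\,da=R(1-|\alpha|^2+|\beta|^2),\qquad
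(da)^{0,2}=R\,\bar\alpha\beta .
\end{equation}
Here $T$ is a bundle map bounded independently of~$r$. There is no
corresponding term in $\alpha$, because $D_{A_1}\psi_1=0$. The solution
$\gamma_1$ is $(a,\alpha,\beta)=(0,1,0)$. We write $\nabla_a=d+a$.

\subsection{The expanding chain and the main technical result}\label{sec:chain}

Let $M\subset(W,\omega)$ be a non-separating contact type hypersurface. Choose
a collar $[-\delta,2\delta]\times M$ on which
$\omega=\frac12d(e^{2s}\lambda)$, and a function $u>0$ on $W$ equal to
$e^{2s}$ there. Choose a compatible almost complex structure $J$ such that the
metric $u^{-1}\omega(\cdot,J\cdot)$ equals $ds^2+g_M$ on the collar. With this
metric and the weight $u$, the connected manifold
\[
X=W\setminus\big((0,\delta)\times M\big)
\]
is a weighted cobordism. The weight is $1$ on $M_+=\{0\}\times M$, and it is
$\rho=e^{2\delta}>1$ on $M_-=\{\delta\}\times M$.

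Let $Z_n$ consist of $n$ copies of $X$, with $M_-$ in the $k$th copy glued
isometrically to $M_+$ in the next. Give the $k$th copy the weight
$\rho^{k-1}u$. Then $Z_n$ is a weighted cobordism, and
\begin{equation}\label{eq:chain}
w|_{M_+}=1,\qquad w|_{M_-}=\rho^n,\qquad \vol Z_n=n\vol X .
\end{equation}
The metric, $\sigma$ and $d\log w$ are the same on every copy. Constants that
depend only on their local geometry are therefore independent of~$n$. This
applies in particular to every lower bound on $r$ below.

\begin{Thm}\label{thm:projection}
Fix $r$ large, then $n$ large, and then sufficiently small abstract
perturbations, equal on the two ends of $Z_n^*$. The chain map
$\check m\colon\check C(-M)\to\check C(-M)$ defined by $Z_n$ and its canonical
spin$^c$ structure satisfies $\check m\fc=\fc$ and $\im\check m=\F\fc$.
Moreover $\check\p\fc=0$.
\end{Thm}

\section{Fredholm theory, flux and compactness}

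In this section $Z$ is a weighted cobordism and $r$ is large. There are no
abstract perturbations until Lemma~\ref{lem:index}. The first lemma is a
standard observation of Taubes; compare \cite{Ta94,KM97}.

\begin{Lemma}\label{lem:linear}
The gauge-fixed linearization of \eqref{eq:SW} at $\gamma_1$ is an isomorphism
$L^2_1\to L^2$ on $Z^*$. In particular $\fc$ is nondegenerate.
\end{Lemma}

\begin{proof}
Write a variation as $(\dot a,\phi)$ with $\phi=(\dot\alpha,\dot\beta)$, and
put $\dot a^{0,1}=\sqrt r\,\zeta$. The gauge condition is
$d^*\dot a=2iR\Im\dot\alpha$. Up to terms of order zero,
$2\db^*\dot a^{0,1}=d^*\dot a-i\Lambda\,d\dot a$. So after rescaling its
components the operator becomes
\[
(\phi,\zeta)\longmapsto(D\phi+\sqrt r\,\zeta,\ D\zeta-\sqrt r\,\phi),
\qquad D=\db+\db^*,
\]
plus a bundle map bounded independently of~$r$. Since $D$ is formally
self-adjoint, the squared $L^2$ norm of the displayed expression is
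$\|D\phi\|^2+\|D\zeta\|^2+r\|\phi\|^2+r\|\zeta\|^2$. The same holds for the
adjoint. This proves invertibility for large~$r$. On the cylinder,
invertibility is equivalent to nondegeneracy of~$\fc$.
\end{proof}

Define the \emph{drop} of a solution on $Z^*$ to be the supremum of
$\LL(Y_+)-\LL(Y_-)$ over slices $Y_\pm$ in the two ends. The first term is
omitted if $M_+=\emptyset$. The drop is gauge invariant, because the form
\eqref{eq:psi1} extends to the closed form $ir\,d(\chi\lambda)+F_{A_0^t}$ on
$Z^*$. Here $\chi$ is a cutoff function equal to $1$ on the ends.

\begin{Lemma}\label{lem:apriori}
There are constants $C$ and $p$, depending only on $r$ and the local geometry,
such that every solution with drop at most $L\ge0$ satisfies
\[
|da|+|\alpha|+|\beta|+|\nabla_a\alpha|\le C(1+L+\vol Z)^p
\quad\text{on } Z^*.
\]
\end{Lemma}

\begin{proof}
Let $Z'$ be $Z$ or a slab $[s,s+1]\times M$ in an end. The Weitzenb\"ock
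formula \cite[\S4.5]{KM07} and Stokes' theorem give
\begin{align*}
\int_{Z'}\big(|\nabla_A\Phi|^2+\tfrac12|\Phi|^4\big)
&\le-\int_{\p Z'}\langle\Phi,D_B\Phi\rangle+C\int_{Z'}|\Phi|^2,\\
\int_{Z'}|da|^2&=2\int_{Z'}|d^+a|^2+\int_{\p Z'}a\wedge da .
\end{align*}
By the curvature equation, $2|d^+a|^2\le\frac14|\Phi|^4+C(1+|\Phi|^2)$. Let
$\Delta(Z')$ be the decrease of $\LL$ across $Z'$. The two boundary terms add
up to
\[
2\Delta(Z')-\int_{Z'}da\wedge\big(ir\,d(\chi\lambda)+F_{A_0^t}\big).
\]
Adding the two formulas and absorbing lower order terms, we obtain
\begin{equation}\label{eq:energy}
\frac18\int_{Z'}\big(|da|^2+|\Phi|^4\big)\le2\Delta(Z')+C\vol Z'.
\end{equation}
In particular $\Delta(Z)\ge-C\vol Z$. Since $\LL$ is monotone on the ends,
$\Delta(Z')\le L+C\vol Z$ for every $Z'$. So the left side of
\eqref{eq:energy} is at most $CK$, where $K=1+L+\vol Z$.

Now work on balls of a fixed small radius. The inequality
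$d^*d|\Phi|^2\le C|\Phi|^2$ and the mean value inequality give
$|\Phi|^2\le CK$, hence $|d^+a|\le CK$. In Coulomb gauge on a ball we have
$\|a\|_{L^2_1}\le CK$. Interior estimates for $d^*\oplus d^+$ then bound $a$
by $CK$ in $L^8_1\subset C^0$ on a smaller ball. Apply the interior estimates
for the Dirac operator twice, and those for $d^*\oplus d^+$ once more. This
bounds $\Phi$ and $a$ in $L^8_2\subset C^1$. The nonlinear terms are
quadratic, so each bound is polynomial in~$K$.
\end{proof}

The next lemma is where the closedness of $\omega=w\sigma$ is used. Set
\[
E=|\nabla_a\alpha|^2+r(1-|\alpha|^2)^2+r(1+|\alpha|^2)|\beta|^2 .
\]
Note that $E\equiv0$ if and only if the configuration is gauge equivalent
to~$\gamma_1$.

\begin{Lemma}\label{lem:flux}
Every solution determines a $3$--form $\Theta$ on $Z^*$ with
$d\Theta\ge\frac12wE\,d\!\vol$. On either end, the normalized flux
$h(s)=w(s)^{-1}\int_{\{s\}\times M}\Theta$ has the following properties.
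\begin{enumerate}
\item $|h(s)|\le C\max_{\{s\}\times M}
\big(|da|+(|\alpha|+|\beta|)|\nabla_a\alpha|\big)$.
\item If $|\alpha|\ge\frac12$ on $\{s\}\times M$, then $h'(s)\ge2|h(s)|$.
\item If the drop is finite, then $w(s)h(s)\ge\frac12\int wE$, where the
integral is over the whole part of $Z^*$ on the negative side of the slice.
\end{enumerate}
\end{Lemma}

\begin{proof}
In this proof, constants are independent of~$r$. Let
$\nu=\Im(\bar\alpha\nabla_a\alpha)$. Then
\[
d(ia+\nu)=(1-|\alpha|^2)\,i\,da
+\Im\big(\overline{\nabla_a\alpha}\wedge\nabla_a\alpha\big).
\]
Wedging with $\sigma_1$ and using \eqref{eq:SW} gives
\begin{equation}\label{eq:first}
*\big(\sigma_1\wedge d(ia+\nu)\big)
=R(1-|\alpha|^2)(1-|\alpha|^2+|\beta|^2)+|\nabla_a\alpha|^2-2|\db_a\alpha|^2.
\end{equation}
The form $\sigma-\sigma_1$ is self-dual and of size $O(r^{-1})$, and
$\big|1-|\alpha|^2\big|\,|d^+a|\le CE$ by \eqref{eq:SW}. So replacing
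$\sigma_1$ by $\sigma$ changes \eqref{eq:first} by $O(r^{-1}E)$.

Green's formula for $\db_a$ provides a $3$--form $\Theta'$, bilinear in
$w\db_a\alpha$ and $\beta$, with $|\Theta'|\le Cw|\nabla_a\alpha||\beta|$ and
\[
*d\Theta'=2\Re\langle\db_a(w\db_a\alpha),\beta\rangle
-2\Re\langle w\db_a\alpha,\db_a^*\beta\rangle .
\]
We have $\db_a\db_a\alpha=(da)^{0,2}\alpha+O(|\nabla_a\alpha|)$, where the
error comes from the Nijenhuis tensor. Also $d\log w$ is bounded. Hence
\eqref{eq:SW} gives
\begin{equation}\label{eq:second}
w^{-1}*d\Theta'=2R|\alpha|^2|\beta|^2+2|\db_a\alpha|^2
+O(|\nabla_a\alpha||\beta|).
\end{equation}
Define $\Theta=\omega\wedge(ia+\nu)+\Theta'$. We add \eqref{eq:first} and
\eqref{eq:second}, and use $d\omega=0$ and
$|\nabla_a\alpha||\beta|\le r^{-1/2}E$. The result is
\[
*d\Theta=\big(1+O(r^{-1/2})\big)\,wE ,
\]
which proves the first assertion.

On a slice $\omega=\frac w2d\lambda$, so
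$\int\omega\wedge ia=\frac w2\int\lambda\wedge i\,da$. This gives (1).

Suppose $|\alpha|\ge\frac12$ on the slice. The form
$ia+|\alpha|^{-2}\nu=d\arg\alpha$ is closed there, and $\omega$ is exact.
Therefore
\[
\int\omega\wedge(ia+\nu)=\int(1-|\alpha|^{-2})\,\omega\wedge\nu .
\]
The integrand is bounded by
$Cw\big|1-|\alpha|^2\big||\nabla_a\alpha|\le Cr^{-1/2}wE$, and $\Theta'$ is
also bounded by $Cr^{-1/2}wE$. Thus $|h|\le\frac18\int_ME$ for large~$r$. On
the other hand $h'+2h=w^{-1}(wh)'\ge\frac12\int_ME$. This gives (2).

If the drop is finite, then $h$ is bounded, by (1) and
Lemma~\ref{lem:apriori}. So $wh\to0$ along the negative end, and (3) follows
from Stokes' theorem.
\end{proof}

From now on $r$ is fixed.

\begin{Prop}\label{prop:unique}
Consider a solution on $Z^*$ with finite drop. Suppose that $M_+=\emptyset$,
or that $|\alpha|\ge\frac12$ for all large $s$ on the positive end. Then the
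solution is gauge equivalent to~$\gamma_1$.
\end{Prop}

\begin{proof}
If $M_+=\emptyset$, then $\int_{Z^*}d\Theta=0$, since $wh\to0$ along the only
end. So $E\equiv0$. In the other case $h$ is bounded and nonnegative on the
positive end, and $h'\ge2h$ for large~$s$. Hence $h(s)=0$ for large $s$, and
$E\equiv0$ by Lemma~\ref{lem:flux}(3).
\end{proof}

On a long chain, no assumption at the positive end is needed to control the
negative end.

\begin{Prop}\label{prop:forget}
Given $L\ge0$, the following holds for all large~$n$. Every solution on
$Z_n^*$ with drop at most $L$ satisfies $|\alpha|\ge\frac34$ on the part
$(-\infty,-1]\times M$ of the negative end.
\end{Prop}

\begin{proof}
Constants here are independent of $n$ and of the solution. By
\eqref{eq:chain} and Lemmas~\ref{lem:apriori} and~\ref{lem:flux}(1), we have
$\int_{M_+}\Theta\le Cn^{2p}$. Since $d\Theta\ge0$, the same bound holds on
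every slice of the negative end. Let $h$ be the normalized flux on that end,
where $w=\rho^ne^{2s}$. Then
\begin{equation}\label{eq:small}
h(s)\le\epsilon_n:=Ce^2n^{2p}\rho^{-n}
\end{equation}
for $-1\le s\le0$.

Suppose $|\alpha|<\frac34$ at a point of $\{s\}\times M$, with $s\le-1$. The
function $|\alpha|$ has Lipschitz constant at most $Cn^p$. So
$|\alpha|\le\frac78$ on a ball of radius $cn^{-p}\le1$ about this point, and
Lemma~\ref{lem:flux}(3) gives $h(s+1)\ge c'n^{-4p}$. Choose $n$ so large that
$\epsilon_n<c'n^{-4p}$. Then for $s\le-1$,
\[
h(s+1)\le\epsilon_n\quad\Longrightarrow\quad
|\alpha|\ge\tfrac34\ \text{ on }\{s\}\times M .
\]
Assume \eqref{eq:small} holds on $[-k,0]$ for an integer $k\ge1$. Then
$|\alpha|\ge\frac34$ on $[-k-1,-1]\times M$. By Lemma~\ref{lem:flux}(2), $h$
is nondecreasing on $[-k-1,-1]$, so \eqref{eq:small} holds on $[-k-1,0]$.
Induction on $k$ finishes the proof.
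\end{proof}

It remains to include the abstract perturbations. A \emph{perturbed solution}
will mean an element of one of the moduli spaces of \cite{KM07} on $Z^*$ with
$|\ind|\le1$. It may be reducible, in which case $\alpha=\beta=0$. Its drop is
measured with the perturbed functional.

\begin{Lemma}\label{lem:index}
There is a constant $L\ge0$, independent of $Z$, such that for small abstract
perturbations every perturbed solution has drop at most~$L$.
\end{Lemma}

\begin{proof}
Modulo gauge, the critical points of all small perturbations lie close to the
compact set of solutions of \eqref{eq:three}. If $c_1(\xi)$ is torsion, then
$\LL$ is gauge invariant, and the claim follows.

Otherwise all critical points are irreducible. Let $\gr(\mathfrak a)$ be the
grading of a critical configuration $\mathfrak a$ relative to $\fc$, defined
by spectral flow. There is a universal constant $\kappa$ such that
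$\LL-\kappa\gr$ is gauge invariant \cite[\S\S4.1, 14.4]{KM07}. This function
is therefore uniformly bounded on critical points. Since $\gamma_1$ has
index~$0$, a solution with limits $\mathfrak a$ and $\mathfrak b$ has index
$\gr(\mathfrak a)-\gr(\mathfrak b)$, with the first term omitted if
$M_+=\emptyset$. So its drop differs from $\kappa\ind$ by a bounded amount.
\end{proof}

By Proposition~\ref{prop:unique} on the cylinder, $\fc$ is the only solution
of \eqref{eq:three} with $|\alpha|\ge\frac12$. By compactness and
nondegeneracy, a small perturbation also has exactly one such critical point.
It is close to $\fc$, and we keep the same name for it.

\begin{Prop}\label{prop:perturbed}
Fix $Z$. For sufficiently small abstract perturbations, the following hold.
\begin{enumerate}
\item Up to gauge, there is exactly one perturbed solution with limit $\fc$ at
the positive end, this condition being void if $M_+=\emptyset$. It is regular,
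has index~$0$, and has limit $\fc$ at the negative end. On the cylinder, with
a translation invariant perturbation, it is the constant solution.
\item Suppose $Z=Z_n$, where $n$ is as in Proposition~\ref{prop:forget} for
the constant $L$ of Lemma~\ref{lem:index}. Then every perturbed solution has
limit $\fc$ at the negative end.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider perturbed solutions $(a_i,\alpha_i,\beta_i)$ for a sequence of
perturbations tending to zero. Their drops are at most $L$, so the local
compactness theorems \cite[\S\S10.7, 24.5]{KM07} apply. After gauge
transformations, a subsequence converges on compact sets to a solution of
\eqref{eq:SW} on $Z^*$ with drop at most~$L$. Likewise, translates going to
infinity along an end subconverge to a solution on $\R\times M$ with finite
drop. This has the following consequence.
\begin{itemize}
\item[($*$)] There are no intervals $[s_i,s_i+t_i]$ in an end, with
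$|s_i|\to\infty$ and $t_i\to\infty$, such that $|\alpha_i|\ge\frac12$ on
$[s_i,s_i+t_i]\times M$ and $\min_{\{s_i\}\times M}|\alpha_i|=\frac12$.
\end{itemize}
Indeed, the limit of the translates by $s_i$ would have $|\alpha|\ge\frac12$
for $s\ge0$, with equality somewhere. This contradicts
Proposition~\ref{prop:unique}.

In the situation of (2), Proposition~\ref{prop:forget} applies to the limit on
$Z_n^*$. So $|\alpha_i|>\frac12$ on $[-t_i,-1]\times M$ for some
$t_i\to\infty$. By ($*$), the same is true on $(-\infty,-1]\times M$ for large
$i$. The limit at the negative end is then~$\fc$. As the sequence was
arbitrary, this proves (2).

In the situation of (1), each $|\alpha_i|$ exceeds $\frac12$ far out on the
positive end, if there is one. By ($*$), this holds beyond a slice independent
of~$i$. Proposition~\ref{prop:unique} shows that the limit on $Z^*$ is
$\gamma_1$. Applying ($*$) on the negative end, we find that
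$|\alpha_i|>\frac12$ everywhere for large~$i$. Every limit of translates is
then the constant solution. So, in the gauge where $\alpha_i>0$, the sequence
converges to $\gamma_1$ uniformly on $Z^*$, with derivatives. Trajectories
that stay near a nondegenerate critical point decay exponentially, with
uniform constants \cite[\S13]{KM07}. Hence all the solutions in (1) lie in an
arbitrarily small Sobolev neighborhood of $\gamma_1$, where $\gamma_1$ is
adjusted on the ends to equal the perturbed critical point. By
Lemma~\ref{lem:linear} and the implicit function theorem, that neighborhood
contains exactly one gauge class of solutions, and it is regular of index~$0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proofs of Theorems \ref{thm:projection} and \ref{thm:main}}

Proposition~\ref{prop:perturbed}(1) on the cylinder gives $\check\p\fc=0$. By
Proposition~\ref{prop:perturbed}(2), every perturbed solution on $Z_n^*$ has
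outgoing limit $\fc$, and in particular is irreducible. So
$\im\check m\subset\F\fc$ by (F2). Proposition~\ref{prop:perturbed}(1) on
$Z_n^*$ gives $\check m\fc=\fc$. This proves Theorem~\ref{thm:projection}.

Now suppose $(M,\xi)$ has a non-separating contact type embedding, and let
$\check m$ be as above. If $\fc=\check\p y$, then
\[
\fc=\check m\check\p y=\check\p\check my\in\check\p(\F\fc)=0,
\]
which is absurd. So $c(\xi)=[\fc]\ne0$, and $\check m_*$ is a
$U$--equivariant projection onto $\F\,c(\xi)$. Its image is a submodule and
$U$ is locally nilpotent, so $Uc(\xi)=0$. If $c(\xi)=Ux$, then
\[
c(\xi)=\check m_*Ux=U\check m_*x\in U\big(\F\,c(\xi)\big)=0,
\]
a contradiction. This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition \ref{prop:old}(3)}\label{sec:caps}

Blow up $P$ symplectically at $S\cdot S$ points away from $S$. Tube $S$ to the
exceptional spheres, oriented so that each one increases
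$|\langle c_1,S\rangle|$ by~$1$. If $g=0$, add a trivial handle. We now have a
cap containing a surface as in (F3), so its relative invariant vanishes. By
Proposition~\ref{prop:perturbed}(1) with $M_+=\emptyset$, this invariant is
represented by $\fc$, and so equals $j_*c(\xi)$. By (F1), $c(\xi)$ lies in
$\im i_*$, which is contained in $\im U^k$ for every~$k$. \qed

\subsection{Proof of Theorem \ref{thm:kodaira}}\label{sec:kodaira}

Let $M\subset W$ be non-separating and of contact type. Since $\omega$ is
exact near $M$, it is cohomologous to a closed form $\eta$ that vanishes
near~$M$. Let $W_n$ be the connected $n$--fold cyclic cover dual to $M$. The
pullback of $\eta$ is a sum of $n$ closed forms with disjoint supports, each
of square $\int_W\omega^2>0$. Thus $b_2^+(W_n)\ge n$.

If $W$ has Kodaira dimension $-\infty$, it is a blowup of $\C P^2$ or of a
sphere bundle over a surface, and all its finite covers have $b_2^+=1$. If it
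has Kodaira dimension $0$, then $W$ and all its finite covers are blowups of
symplectic manifolds with torsion first Chern class. (See \cite[\S2.1]{LMY}
for both facts.) These have $b_2^+\le3$ by Bauer \cite{Ba} and Li \cite{Li}.
Both cases contradict $b_2^+(W_4)\ge4$. The following example completes the
proof. \qed

\begin{Ex}\label{ex:torus}
Give $T^4=\R^4/\Z^4$ the symplectic form
\[
dx_1\wedge dx_2+dx_3\wedge dx_4+dx_1\wedge dx_3+dx_4\wedge dx_2 .
\]
The tori $T_0=\{x_3=x_4=\frac12\}$, $T_1=\{x_2=x_4=0\}$ and
$T_2=\{x_1=x_3=0\}$ are symplectic, of area $1$ and square~$0$. The first is
disjoint from the other two, which meet once, positively. After a small
isotopy making the intersection orthogonal \cite{Go}, the union $T_1\cup T_2$
has a small regular neighborhood $P$ with concave boundary \cite{LM}. Its
complement $N_1$ is a strong filling containing~$T_0$.

Form the symplectic sum \cite{Go} of $T^4$ with itself along $T_0$ and $T_1$.
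This joins the two sides of $\p P$, so $\p P$ is a non-separating contact type
hypersurface in the resulting manifold $W$. Cutting along
$\{x_4=\pm\frac14\}$ and the neck of the sum divides $W$ into two copies of
$T^2\times(\text{pair of pants})$. So $W$ is aspherical, hence minimal. Its
Euler characteristic and signature vanish, so $c_1^2=0$. Its Kodaira dimension
is therefore not $2$, and by the argument above it is~$1$.
\end{Ex}

\subsection{Proofs of Theorems \ref{thm:bundles} and \ref{thm:CY}}

Both proofs use a simple application of the symplectic sum.

\begin{Lemma}\label{lem:cofill}
Suppose a connected strong filling of $(M,\xi)$ contains a closed connected
symplectic surface $\Sigma$ of genus $g\ge1$ with $\Sigma\cdot\Sigma\ge2-2g$.
Then $(M,\xi)$ is co-fillable.
\end{Lemma}

\begin{proof}
Blow up until $\Sigma\cdot\Sigma=2-2g$. It suffices to find a connected
symplectic manifold $N_g$, with nonempty convex boundary, that contains a
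symplectic surface of genus $g$ and square $2g-2$. We can then rescale $N_g$
and take the sum along the two surfaces.

For $g=1$, use Example~\ref{ex:torus}. For $g\ge2$, take the disk cotangent
bundle of $\Sigma$, and add to its symplectic form a small multiple of the
pullback of an area form. The zero section becomes symplectic and has square
$2g-2$. The added form is exact away from the zero section, since the Euler
number is nonzero. So the boundary remains convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
A symplectic surface of genus $g$ and square $-k$ has a tubular neighborhood
that strongly fills $M_{g,k}$. We obtain such a surface in a rational manifold
by blowing up points on a smooth curve of bidegree $(2,g+1)$ in
$S^2\times S^2$.

If $k\le2g-2$, Lemma~\ref{lem:cofill} applies to this neighborhood. So
$M_{g,k}$ is co-fillable, and Etnyre's construction gives a non-separating
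embedding. If $k>2g-2$, consider the disk bundle of Euler number $k$, which is
a cap for $M_{g,k}$. Its zero section satisfies the condition in
Proposition~\ref{prop:old}(3), so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Etnyre's construction shows that (3) implies (1). Assume (1). Cut $W$ open
along $M$, and attach four copies of the resulting cobordism to a suitably
rescaled filling. The form $\eta$ of \S\ref{sec:kodaira} on each copy shows
that the new filling has $b_2^+\ge4$. This gives (2).

Assume (2). Glue the filling $N$ to the given cap $P$, obtaining a closed
symplectic manifold $(V,\omega)$ with $b_2^+\ge4$ and canonical class $K$. By
Taubes \cite{Ta96}, for generic compatible $J$ the class $K$ is dual to a sum
$\sum m_j\Sigma_j$ of disjoint embedded connected $J$--holomorphic curves.
These satisfy $\Sigma_j\cdot\Sigma_j=g(\Sigma_j)-1$, and $m_j=1$ unless
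$\Sigma_j$ is a torus. If none had positive genus, blowing them down would
give a symplectic manifold with $c_1=0$ and $b_2^+\ge4$, contrary to
\cite{Ba,Li}. By Lemma~\ref{lem:cofill}, it remains to choose $J$ so that the
curves avoid~$P$.

Choose $J_0$ cylindrical on a collar of $\p N$ in $N$. Define a closed form
$\omega_P$ as follows. It equals $\omega$ on a neighborhood of $P$, equals
$d(f(s)\lambda)$ on the collar with $f,f'\ge0$, and vanishes on the rest
of~$N$. It is nonnegative on all $J_0$--complex lines and positive on those
near~$P$. Its support lies in an open set retracting onto $P$, where $K$ is
torsion. So $K\cdot[\omega_P]=0$, and no $J_0$--holomorphic cycle dual to $K$
meets~$P$. By Gromov compactness, the same holds for all $J$ close to $J_0$.
Taking such a $J$ generic proves (3).
\end{proof}

\end{document}
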